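# Sharp Bounds on Distributional Treatment Effects using Panel Data with Mass Points and Several Post-Treatment Periods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Callaway (2021) bounds the joint distribution of potential outcomes, and the distribution of the treatment effect, by assuming that the copula of consecutive untreated outcomes is stable. His results require continuous untreated outcomes and cover the first treated period. This paper gives sharp bounds for arbitrary outcome distributions at every horizon. The bounds on the joint distribution are minimum cuts, and the bounds on the distribution of the treatment effect are a Makarov formula with randomized thresholds. In the first treated period, I show that randomization is unnecessary for outcomes with a mass point at each end of the support, and that it can be necessary with three mass points. I also weaken stability to the requirement that mobility does not rise. Under that condition, the bounds on the joint distribution are uniformly sharp. Under stochastic monotonicity, the weaker condition leaves the lower bound unchanged.

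## 1 Introduction

The share of individuals harmed by a treatment depends on how treated and untreated potential outcomes are paired. No individual reveals both, so even an experiment only bounds this share (Fan and Park, 2010). Callaway (2021) showed that a panel can narrow the bounds considerably. If ranks would have kept moving as they did before treatment, the last pre-treatment outcome has a known joint distribution with each potential outcome. Classical bounds can then be applied conditionally on it.

The argument has two limits, both visible in his study of job displacement. First, earnings have a mass point at zero. With mass points the pre-treatment copula is not unique, and the required conditional distribution is in general not identified. His theorems assume continuity, and his sample excludes workers with very low earnings. Second, the effects of displacement last for years. After the first treated period, the lagged untreated outcome is itself counterfactual, so there is no observed lag on which to condition.

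I remove both restrictions. Each is an instance of the same problem: the potential outcomes are the two ends of a chain of random variables in which every adjacent pair has a known distribution. There are three sets of results.

1. Theorems 1–3 give sharp bounds on the joint distribution and on the distribution and quantiles of the treatment effect. They hold at every horizon, with no condition on the marginal distributions.
2. The natural conjecture is that the sharp bound still uses one threshold for each value of the lagged outcome. Proposition 1 proves this, with an explicit formula, for outcomes censored below and above. Proposition 2 disproves it for three mass points.
3. Theorem 4 replaces equality of copulas by an inequality and gives uniformly sharp bounds on the joint distribution. Proposition 3 shows when the lower bound loses nothing.

The closest later work is Madigasekara, Poskitt, Zhang and Zhao (2024), who allow general treatment patterns but keep three periods and continuous outcomes. Ghanem, Kédagni and Mourifié (2023) allow mass points under a different stability assumption, which concerns the outcome and group membership, and they bound a marginal distribution. Frandsen and Lefgren (2021) restrict the dependence between the potential outcomes directly. Firpo and Ridder (2019) and Ji, Lei and Spector (2023) obtain bounds from identified conditional marginals.

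Several tools come from other literatures. Chains of given marginals are the "series" systems of Rüschendorf (1991); see also Doan, Li and Natarajan (2015). The duality I start from is of the standard kind (Kellerer, 1984). The cut formula is a version of the theorem of Ford and Fulkerson (1956), which Lovász (2021) extends to measurable spaces. The min-plus product in Section 5, and its link with sorting, are known from the Demazure product of permutations (Tiskin, 2015; Pflueger, 2022) and of permutons (Defant, 2025; Presniakov and Tiskin, 2026). Proofs are in the Appendix.

## 2 Parameters of Interest

**Notation.** The periods are $t-2,\dots,r$, and treatment begins in period $t\le r$. The horizon is $h=r-t+1$. Potential outcomes in period $s$ are $Y_{1,s}$ and $Y_{0,s}$. Every probability is conditional on belonging to the treated group. Let $F_s$ and $Q_s$ be the distribution and quantile functions of $Y_{0,s}$, and let $H$ be the joint distribution function of $(Y_{0,t-1},Y_{0,t-2})$. Write $x_+=\max\{x,0\}$.

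**Assumption 1.** The distribution of the observed vector $(Y_{0,t-2},Y_{0,t-1},Y_{1,t},\dots,Y_{1,r})$ is known.

**Assumption 2.** The counterfactual marginals $F_t,\dots,F_r$ are identified.

For $h=1$ these are the population versions of Callaway's first two assumptions. His third assumption, continuity, is dropped. If a first step only bounds the counterfactual marginals, the identified sets below should be united over the marginals it allows.

Let $\Delta=Y_{1,r}-Y_{0,r}$. The parameters are
$$
F(y_1,y_0)=P(Y_{1,r}\le y_1,\,Y_{0,r}\le y_0),\qquad DoTT(\delta)=P(\Delta\le\delta),
$$
and $QoTT(\tau)=\inf\{\delta:DoTT(\delta)\ge\tau\}$ for $\tau\in(0,1)$.

A law of all the potential outcomes is *admissible* if it agrees with the data and the maintained assumptions. A bound is *sharp* if it is the infimum or supremum of the parameter over admissible laws.

### 2.1 The Identification Issue and Existing Solutions

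Suppose that $h=1$ and untreated outcomes are continuous. Stability of the copula then identifies the conditional distribution $G_0(\cdot\mid W)$ of $Y_{0,t}$ given $W=Y_{0,t-1}$. The conditional distribution $G_1(\cdot\mid W)$ of $Y_{1,t}$ is observed. Callaway's Theorem 1 states
$$
E\big[G_1(y_1|W)+G_0(y_0|W)-1\big]_+\le F(y_1,y_0)\le E\min\{G_1(y_1|W),G_0(y_0|W)\}. \tag{2.1}
$$
His Theorem 2 averages the bounds of Makarov (1982) and Rüschendorf (1982) in the same way. Its lower half is
$$
DoTT(\delta)\ge E\sup_y\big[G_1(y|W)-G_0(y-\delta|W)\big]_+. \tag{2.2}
$$

With mass points, the data determine a copula of $H$ only on the ranges of its marginals, and there are many extensions (Carley, 2002). For $h\ge2$, one-period copulas do not determine the $h$-period copula. In either case $G_0$ is in general unknown. Breaking ties at random, or treating ranks as a Markov chain, would select one candidate by adding an assumption.

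## 3 Identification

**Copula Stability Assumption.** For each $s=t,\dots,r$, the pair $(Y_{0,s},Y_{0,s-1})$ has a copula $C_s$ such that
$$
C_s\big(F_{t-1}(a),F_{t-2}(b)\big)=H(a,b)\quad\text{for all }a,b. \tag{3.1}
$$

Thus each counterfactual transition has a copula in common with the last observed transition. For $h=1$ and continuous outcomes this is Callaway's assumption.

For each transition, introduce two auxiliary variables $A_s$ and $B_s$. They express the individual's ranks in periods $s$ and $s-1$ in the units of periods $t-1$ and $t-2$. Put $n=3h+1$ and arrange the variables as
$$
(\xi_0,\dots,\xi_n)=(Y_{0,r},A_r,B_r,\;Y_{0,r-1},A_{r-1},B_{r-1},\;\dots,\;Y_{0,t},A_t,B_t,\;Y_{0,t-1},\;Y_{1,r}).
$$
Assign a law $\pi_k$, called a *link*, to each pair $(\xi_{k-1},\xi_k)$ as follows. Here $U$ is uniform on $(0,1)$.

| Pair | Link |
|---|---|
| $(Y_{0,s},A_s)$ | law of $(Q_s(U),Q_{t-1}(U))$ |
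| $(A_s,B_s)$ | $H$ |
| $(B_s,Y_{0,s-1})$ | law of $(Q_{t-2}(U),Q_{s-1}(U))$ |
| $(Y_{0,t-1},Y_{1,r})$ | the observed law |

Every link is identified. The first result says that the links exhaust the information in the model.

**Lemma 1.** *Under Assumptions 1–2 and Copula Stability, the identified set for the law of $(Y_{0,r},Y_{1,r})$ is the set of laws of $(\xi_0,\xi_n)$, where $\xi$ ranges over all random vectors with links $\pi_1,\dots,\pi_n$.*

For Borel sets $E,E'\subset\mathbb R$, define
$$
\kappa(E,E')=\inf_{T_1,\dots,T_{n-1}}\ \sum_{k=1}^n\pi_k(T_{k-1}\times T_k^c),\qquad T_0=E,\quad T_n=(E')^c, \tag{3.2}
$$
where the infimum is over Borel sets. An individual with $\xi_0\in E$ and $\xi_n\in E'$ starts inside the sets $T_k$ and ends outside them. The sum counts the exits at each link.

**Theorem 1 (Joint Distribution).** *Under Assumptions 1–2 and Copula Stability, the maximum of $P(Y_{0,r}\in E,\,Y_{1,r}\in E')$ over admissible laws is $\kappa(E,E')$. In particular, the identified set for $F(y_1,y_0)$ is the closed interval with endpoints*
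$$
F^L(y_1,y_0)=F_r(y_0)-\kappa\big((-\infty,y_0],(y_1,\infty)\big),\qquad
F^U(y_1,y_0)=\kappa\big((-\infty,y_0],(-\infty,y_1]\big).
$$

In the setting of Section 2.1, $A_t$ and $B_t$ are relabelings of $Y_{0,t}$ and $W$, so only the set for $W$ needs to be chosen. Choosing it pointwise gives (2.1).

The event $\{\Delta\le\delta\}$ is not a rectangle, and it requires a richer object than a cut. Let $\Phi^\uparrow$ consist of the tuples $\phi=(\phi_1,\dots,\phi_{n-1})$ of continuous functions $\phi_k:\mathbb R^2\to[0,1]$ that are nondecreasing in their first argument. Define $\Phi^\downarrow$ in the same way with "nonincreasing". Put
$$
\begin{aligned}
\Lambda_\delta(\phi)={}&E\big[1-\phi_1(\xi_0,\xi_1)\big]
+\sum_{k=2}^{n-1}E\sup_y\big[\phi_{k-1}(y,\xi_{k-1})-\phi_k(y,\xi_k)\big]_+\\
&+E\,\phi_{n-1}(\xi_n-\delta,\xi_{n-1}).
\end{aligned}\tag{3.3}
$$
Each expectation involves one link, so $\Lambda_\delta$ is identified. For $\phi\in\Phi^\uparrow$, one can read $\phi_k(\cdot,x)$ as the distribution function of a random threshold used when $\xi_k=x$. The middle terms charge for changing that distribution along the chain.

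**Theorem 2 (Distribution of the Treatment Effect).** *Under Assumptions 1–2 and Copula Stability, the following maxima over admissible laws are attained:*
$$
DoTT^U(\delta):=\max P(\Delta\le\delta)=\inf_{\phi\in\Phi^\downarrow}\Lambda_\delta(\phi),\qquad
\Gamma(\delta):=\max P(\Delta\ge\delta)=\inf_{\phi\in\Phi^\uparrow}\Lambda_\delta(\phi).
$$
*The sharp lower bound on $DoTT(\delta)$ is $DoTT^L(\delta)=1-\lim_{\epsilon\downarrow0}\Gamma(\delta+\epsilon)$. Every value strictly between the two bounds is attained.*

**Theorem 3 (Quantile of the Treatment Effect).** *Under the same assumptions, the sharp lower and upper bounds on $QoTT(\tau)$ are*
$$
\inf\{\delta:DoTT^U(\delta)\ge\tau\}\qquad\text{and}\qquad\inf\{\delta:DoTT^L(\delta)\ge\tau\}.
$$

**Remark 1.** Any choice of the sets in (3.2), or of the functions in (3.3), gives a valid bound. If each outcome takes at most $N$ values, (3.2) is a minimum cut problem with $O(hN)$ nodes. Minimizing (3.3) is then a linear program with $O(hN^2)$ variables and $O(hN^3)$ constraints, because only values of $y$ in the supports of $\xi_0$ and $\xi_n-\delta$ matter.

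**Remark 2.** One could also require $C_t=\dots=C_r$. This adds nothing if $h=1$ or if the two pre-treatment outcomes are continuous. Otherwise the bounds above remain valid, and the sharp ones follow from Lemma A.1. That lemma allows the links to range over a convex compact set. Here it is the set of links of $(Y_{0,r},\dots,Y_{0,t-1},Y_{1,r})$ generated by a single copula of $H$.

## 4 When Is One Threshold Enough?

This section takes $h=1$. I state results for $\Gamma$. Those for $DoTT^U$ follow by changing the sign of every outcome, which preserves the assumptions.

The bound (2.2) chooses one threshold for each value of $W=Y_{0,t-1}$. When $G_0$ is unknown, the best bound of that form is
$$
M(\delta)=\inf_{T(\cdot)}\ \sup_{P\text{ admissible}}\Big\{P\big(Y_{0,t}\in T(W)\big)+P\big(Y_{1,t}-\delta\notin T(W)\big)\Big\}.
$$
Here $T(w)$ is a lower half-line, possibly empty or all of $\mathbb R$, that depends measurably on $w$. If $Y_{0,t}\le Y_{1,t}-\delta$, one of the two events occurs, so $\Gamma\le M$. The question is whether equality holds.

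### 4.1 Censored Outcomes

The next condition covers earnings with a mass point at zero and a top code.

**Assumption 3.** $F_{t-1}$ is continuous except for a jump from $0$ to $p$ and a jump from $q$ to $1$. The same holds for $F_{t-2}$ with $p'$ and $q'$. Moreover $\bar p:=\max\{p,p'\}<\bar q:=\min\{q,q'\}$.

Jumps of size zero are allowed, and the two period-$t$ distributions are unrestricted. Let $c(v)=\min\{\max\{v,\bar p\},\bar q\}$ and $S=c(F_{t-1}(W))$. Define the identified functions
$$
\begin{aligned}
K(u\mid z)&=P\big(F_{t-1}(Y_{0,t-1})\le u\ \big|\ c(F_{t-2}(Y_{0,t-2}))=z\big), &&p\le u\le q,\\
L(u\mid z)&=P\big(F_t(Y_{1,t}-\delta)>u\ \big|\ S=z\big), &&0\le u\le 1.
\end{aligned}
$$
Abbreviate $K(u)=K(u\mid S)$ and $L(u)=L(u\mid S)$.

**Proposition 1.** *Let $h=1$, and let Assumptions 1–3 and Copula Stability hold.*

*(i) Put $u=F_t(y_0)$ and $\gamma=P(Y_{1,t}\in E'\mid S)$. Let $(\alpha,\beta)$ equal $(0,K(p))$ if $u<p$, $(K(u),K(u))$ if $p\le u\le q$, and $(K(q),1)$ if $u>q$. Then*
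$$
\kappa\big((-\infty,y_0],E'\big)=\min\big\{E\min(\beta,\gamma),\ u-E(\alpha-\gamma)_+\big\}.
$$

*(ii) $\Gamma(\delta)=M(\delta)=\inf\{J(u_1,u_2):0\le u_1\le p,\ q\le u_2\le1\}$, where*
$$
J(u_1,u_2)=u_1+(u_2-q)+E\min\Big\{L(u_1),\ \inf_{p\le u\le q}[K(u)+L(u)],\ K(q)+L(u_2)\Big\}.
$$

Each mass point therefore adds one scalar minimization to the conditional Makarov formula.

**Remark 3.** With continuous untreated outcomes, part (ii) says that $1-\Gamma(\delta)$ is the right side of (2.2). So that expression is the sharp lower bound on $P(\Delta<\delta)$, and the sharp lower bound on $DoTT(\delta)$ is its right limit. These can differ. If $Y_{0,t-2}=Y_{0,t-1}=Y_{1,t}$ and $F_t=F_{t-1}$, then (2.2) gives $0$ at $\delta=0$, although $DoTT(0)=1$ is identified. Zhang and Richardson (2024) make the corresponding correction to the unconditional bounds.

### 4.2 Three or More Mass Points

Let $e_1,\dots,e_m$ be nonempty subsets of $\{1,\dots,m\}$, with $m\ge2$. Let $\tau_0$ be the smallest size of a set that meets every $e_b$. Let $\nu^*$ be the fractional matching number,
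$$
\nu^*=\max\Big\{\sum_bz_b:\ z\ge0,\ \sum_{b:\,k\in e_b}z_b\le1\text{ for all }k\Big\}.
$$

**Proposition 2.** *For every such family there are data and a counterfactual marginal, with $h=1$ and with each pre-treatment outcome taking $m$ values, for which*
$$
\Gamma(0)=1-\frac1m+\frac{\nu^*}{m^2},\qquad M(0)=1-\frac1m+\frac{\tau_0}{m^2}.
$$

For the three two-element subsets of $\{1,2,3\}$, $\nu^*=3/2$ and $\tau_0=2$. Hence $\Gamma(0)=5/6<8/9=M(0)$, and the randomization in Theorem 2 cannot be dropped.

The proposition also explains the form of Theorem 2. Any general formula for the sharp bound must compute the fractional matching number of an arbitrary family of sets. The one-threshold bound is not a computational shortcut either. It is NP-hard to compute, because $\tau_0$ is (Karp, 1972), while the sharp bound is a linear program of polynomial size.

## 5 How Much Stability Is Needed?

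I return to arbitrary horizons and arbitrary marginals. Earnings ranks tend to become more persistent as young workers age, so an inequality may be more credible than (3.1).

**One-Sided Stability Assumption.** For each $s=t,\dots,r$, the pair $(Y_{0,s},Y_{0,s-1})$ has a copula $C_s$ such that $C_s(F_{t-1}(a),F_{t-2}(b))\ge H(a,b)$ for all $a,b$.

Let $\kappa^\circ$ be the infimum in (3.2) restricted to half-lines:
$$
\kappa^\circ\big((-\infty,y_0],E'\big)=\inf_{w_1,\dots,w_{n-1}}\Big\{\sum_{k=1}^{n-1}\pi_k(\xi_{k-1}\le w_{k-1},\,\xi_k>w_k)+\pi_n(\xi_{n-1}\le w_{n-1},\,\xi_n\in E')\Big\},
$$
where $w_0=y_0$ and $w_k\in[-\infty,\infty]$. This formula uses no conditional distributions, and it can be evaluated by minimizing out one scalar at a time.

**Theorem 4.** *Under Assumptions 1–2 and One-Sided Stability,*
$$
F_r(y_0)-\kappa^\circ\big((-\infty,y_0],(y_1,\infty)\big)\ \le\ F(y_1,y_0)\ \le\ \kappa^\circ\big((-\infty,y_0],(-\infty,y_1]\big).
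$$
*Each bound is attained at all $(y_1,y_0)$ simultaneously by a single admissible law.*

Callaway's Proposition 1 shows that (2.1) remains valid if dependence strengthens in the "more stochastically increasing" order; Ansari and Rüschendorf (2021) give related ordering results. In that setting, the optimal sets for $W$ are $\{G_0>1-G_1\}$ and $\{G_0>G_1\}$. They can be taken to be lower half-lines under the single-crossing conditions used in his proof. Theorem 4 then gives the same two bounds for *every* counterfactual copula that is pointwise above the observed one.

The next result extends the agreement of the lower bounds to all horizons and marginals. Say that $X$ is *stochastically increasing* in $Z$ if $P(X>x\mid Z=z)$ is nondecreasing in $z$ for every $x$.

**Proposition 3.** *Suppose that $Y_{0,t-1}$ and $Y_{0,t-2}$ are each stochastically increasing in the other, and that $Y_{1,r}$ is stochastically increasing in $Y_{0,t-1}$. Then the lower bounds in Theorems 1 and 4 coincide.*

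These conditions involve only observed variables.

**Example 1.** Let all outcomes be continuous. Suppose that $H$ and $(Y_{0,t-1},Y_{1,r})$ have Gaussian copulas with correlations $\cos\theta$ and $\cos\theta'$, where $\theta,\theta'\in[0,\pi/2]$. Write $m_\theta(u,v)=P(U\le u,V>v)$ for the Gaussian copula with correlation $\cos\theta$, and define
$$
(m\odot m')(u,v)=\min_w\{m(u,w)+m'(w,v)\}. \tag{5.1}
$$
Presniakov and Tiskin (2026, Theorem 4.1) show that $m_a\odot m_b=m_{\min\{a+b,\pi\}}$ for $a,b\in[0,\pi]$. By Theorem 4 and Proposition 3, the sharp lower bound under either stability assumption has a Gaussian copula with correlation
$$
\cos\big(\min\{h\theta+\theta',\pi\}\big).
$$
If both observed correlations are $0.8$, this equals $0.28$, $-0.35$, $-0.84$ and $-1$ for $h=1,2,3,4$, to two decimals. From the fourth period on, the lower bound is exactly the one available without panel data.

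## 6 Conclusion

Copula stability yields sharp bounds without continuity and at any horizon. In the first treated period, they keep an explicit Makarov form for censored outcomes, but not for general discrete ones. For the lower bound on the joint distribution, stochastic monotonicity makes a one-sided assumption as informative as exact stability.

The results concern identification and take the counterfactual marginals as given. Apart from Theorem 4, sharpness is pointwise, as it is for the classical Makarov bounds. I have not developed inference for the new bounds.

## Appendix A: Proofs

I use two standard facts throughout. First, $Q_s(u)\le y$ if and only if $u\le F_s(y)$. Second, if $X$ has the law of the first component of a pair $(X',Z')$, one can *attach* a variable $Z$ so that $(X,Z)$ has the law of $(X',Z')$. This is done by drawing $Z$ from the conditional law given $X$.

### Proof of Lemma 1

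Take an admissible law. For each $s$, attach $(U_s,V_s)\sim C_s$ so that $Y_{0,s}=Q_s(U_s)$ and $Y_{0,s-1}=Q_{s-1}(V_s)$. Put $A_s=Q_{t-1}(U_s)$ and $B_s=Q_{t-2}(V_s)$. By (3.1), $(A_s,B_s)\sim H$. The other links hold by construction.

Conversely, take a vector with the stated links. Attach a uniform $U_s$ with $(Y_{0,s},A_s)=(Q_s(U_s),Q_{t-1}(U_s))$. Attach a uniform $V_s$ with $(B_s,Y_{0,s-1})=(Q_{t-2}(V_s),Q_{s-1}(V_s))$. The distribution function of $(U_s,V_s)$ is a copula of both $(Y_{0,s},Y_{0,s-1})$ and $(A_s,B_s)$, which gives (3.1). Finally, attach the remaining observed outcomes to $(Y_{0,t-1},Y_{1,r})$. The resulting law is admissible. ∎

The same proof characterizes One-Sided Stability. The only change is that $(A_s,B_s)$ may have any distribution function that is at least $H$ and has the same marginals.

### A duality lemma

**Lemma A.1.** *Let $n\ge2$. Let $\Pi$ be a nonempty, convex, weakly compact set of tuples $\pi=(\pi_1,\dots,\pi_n)$ of laws on $\mathbb R^2$ in which adjacent entries agree on their common marginal. Let $\Lambda_0(\phi;\pi)$ denote (3.3) with $\delta=0$ and links $\pi$. Then, over vectors $\xi$ whose links lie in $\Pi$,*
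$$
\max P(\xi_0\le\xi_n)=\inf_{\phi\in\Phi^\uparrow}\ \sup_{\pi\in\Pi}\Lambda_0(\phi;\pi).
$$

*Proof.* The integrands in (3.3) are nonnegative. On $\{\xi_0\le\xi_n\}$, take $y=\xi_n$ in each supremum. The sum of the integrands is then at least $1-\phi_1(\xi_0,\xi_1)+\phi_1(\xi_n,\xi_1)\ge1$. This proves "$\le$".

For the converse, work on the compact space $[-\infty,\infty]^{n+1}$, where $\{x_0\le x_n\}$ is closed. For a probability measure $P$, a tuple $\pi\in\Pi$, and continuous functions $f_k$ on $[-\infty,\infty]^2$, consider
$$
\int\Big[1\{x_0\le x_n\}-\sum_kf_k(x_{k-1},x_k)\Big]dP+\sum_k\int f_k\,d\pi_k .
$$
This is affine and upper semicontinuous in $(P,\pi)$, which ranges over a compact convex set. It is affine and continuous in $f$. By Sion's (1958) minimax theorem, the maximum over $(P,\pi)$ and the infimum over $f$ can be interchanged. The infimum over $f$ is $-\infty$ unless $P$ has links $\pi$. After absorbing a constant into $f_1$, this gives
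$$
\max P(\xi_0\le\xi_n)=\inf\Big\{\sup_{\pi\in\Pi}\sum_k\int f_k\,d\pi_k:\ \sum_kf_k(x_{k-1},x_k)\ge1\{x_0\le x_n\}\text{ for all }x\Big\}. \tag{A.1}
$$

A feasible $f$ can be taken to be nonnegative. To see this, put $v_n=0$ and $v_{k-1}(x)=\min_{x'}[f_k(x,x')+v_k(x')]$. Replace $f_k$ by $f_k(x,x')+v_k(x')-v_{k-1}(x)$ for $k\ge2$, and replace $f_1$ by $f_1(x,x')+v_1(x')$. The sum is unchanged. The new functions are continuous and nonnegative, the first because $v_0\ge0$.

Now define
$$
\lambda_k(y,x)=\min\Big\{\sum_{j\le k}f_j(x_{j-1},x_j):\ x_0\le y,\ x_k=x\Big\},\qquad\phi_k=(1-\lambda_k)_+ .
$$
Writing the first coordinate as $\min\{x_0,y\}$ turns this into a minimum over a fixed compact set, so $\lambda_k$ is continuous. It is nonnegative and nonincreasing in $y$. Hence $\phi\in\Phi^\uparrow$. By the definition of $\lambda_k$ and the feasibility of $f$,
$$
\lambda_1(x,x')\le f_1(x,x'),\qquad
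\lambda_k(y,x')\le\lambda_{k-1}(y,x)+f_k(x,x'),\qquad
\lambda_{n-1}(x',x)+f_n(x,x')\ge1 .
$$
Since $f\ge0$, these inequalities show that the $k$th integrand of (3.3) is at most $f_k$. Thus $\Lambda_0(\phi;\pi)\le\sum_k\int f_k\,d\pi_k$ for every $\pi$, and (A.1) completes the proof. ∎

### Proof of Theorem 1

The union bound gives $P(\xi_0\in E,\xi_n\in E')\le\kappa(E,E')$.

For the converse, recode $\xi_0$ as $1$ on $E$ and $2$ elsewhere. Recode $\xi_n$ as $1$ on $E'$ and $0$ elsewhere. The first recoded variable is at most the second exactly when $\xi_0\in E$ and $\xi_n\in E'$. Every vector with the recoded links extends to one with the original links, by attaching $\xi_0$ to the first pair and $\xi_n$ to the last. By Lemma A.1, the maximum is attained and equals the infimum of $\Lambda_0$ for the recoded links.

Given $\phi$, put $g_0=1_E$, $g_n=1_{(E')^c}$, and $g_k=\phi_k(1,\cdot)$ for $0<k<n$. Taking $y=1$ in each supremum gives
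$$
\Lambda_0(\phi)\ge\sum_{k=1}^nE\big[g_{k-1}(\xi_{k-1})-g_k(\xi_k)\big]_+
=\int_0^1\sum_{k=1}^n\pi_k\big(\{g_{k-1}>\omega\}\times\{g_k\le\omega\}\big)\,d\omega\ \ge\ \kappa(E,E').
$$
Lemma 1 now gives the first claim, and hence both endpoints. Intermediate values are attained because mixtures preserve the links. ∎

### Proofs of Theorems 2 and 3

Apply Lemma A.1 with $\xi_n$ replaced by $\xi_n-\delta$. Together with Lemma 1, this gives the formula for $\Gamma$. Changing the signs of the two end variables and of the argument $y$ gives the formula for $DoTT^U$. Next,
$$
\sup_PP(\Delta>\delta)=\sup_{\epsilon>0}\sup_PP(\Delta\ge\delta+\epsilon)=\lim_{\epsilon\downarrow0}\Gamma(\delta+\epsilon),
$$
which gives $DoTT^L$. Mixtures give the intermediate values.

The bounds in Theorem 3 are valid by inversion. If $\delta$ exceeds the lower one, then $DoTT^U(\delta)\ge\tau$, and a law attaining $DoTT^U(\delta)$ has $QoTT(\tau)\le\delta$. If $\delta$ is below the upper one, then $DoTT^L(\delta)<\tau$. Some admissible law then has $DoTT(\delta)<\tau$, and so $QoTT(\tau)\ge\delta$. ∎

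### Proof of Proposition 1

*Step 1: a shorter chain.* Take $U=U_t$, $V=V_t$, $A=A_t$ and $B=B_t$ from the proof of Lemma 1, and put $A'=F_{t-1}(A)$. Almost surely, $A'$ equals $p$ when $U\le p$, equals $U$ when $p<U\le q$, and equals $1$ when $U>q$. Likewise $S=c(V)=c(F_{t-2}(B))$. So the three links of $(U,A',S,Y_{1,t})$ are identified, and $P(U\le u\mid S)=K(u)$ for $u\in[p,q]$.

Conversely, take any vector with these three links and put $Y_{0,t}=Q_t(U)$. Attach $(A,B)$ to $(A',S)$, and attach $W$ to $(S,Y_{1,t})$. Then $A=Q_{t-1}(A')=Q_{t-1}(U)$ almost surely, so only the link $(B,W)$ remains to be checked. By Assumption 3, at least one of $B$ and $W$ is constant given $S$. Their joint law is therefore determined by the laws of $(B,S)$ and $(W,S)$, which are correct. It thus suffices to work with the shorter chain.

*Step 2: part (i).* The function $k=P(U\le u\mid S)$ satisfies $\alpha\le k\le\beta$ and $Ek=u$. Every such function is possible. For example, let $u<p$. Given $A'=p$ and $S$, draw $U$ uniformly on $(0,u)$ with probability $k/\beta$, and uniformly on $(u,p)$ otherwise. The case $u>q$ is symmetric.

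Given $k$, the largest value of $P(U\le u,Y_{1,t}\in E')$ is $E\min(k,\gamma)$. It is attained by nesting the two events conditionally on $S$. Since $\min(k,\gamma)=k-(k-\gamma)_+$, it is at most each of the two stated expressions.

Let $k_0=\max\{\alpha,\min(\beta,\gamma)\}$. If $Ek_0\le u$, a convex combination of $k_0$ and $\beta$ with mean $u$ attains the first expression. Otherwise, a convex combination of $\alpha$ and $k_0$ with mean $u$ attains the second.

*Step 3: $M\le\inf J$.* Put $R=F_t(Y_{1,t}-\delta)$, so that $\{\Delta\ge\delta\}=\{U\le R\}$. Fix $u_1$, $u_2$ and $\epsilon>0$. For each value of $S$, choose one of the three options in $J$, and a corresponding threshold $\theta(S)$, within $\epsilon$ of the minimum. The choice can be made measurably, because right continuity reduces the inner infimum to a countable one.

Let $T(W)=\{y:F_t(y)\le\theta(S)\}$. Then $Y_{0,t}\in T(W)$ implies $U\le\theta(S)$, and $P(Y_{1,t}-\delta\notin T(W))=EL(\theta(S))$. Let $I_2$ and $I_3$ indicate that the second and third options are chosen. Under every admissible law,
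$$
P(U\le\theta(S))\le u_1+E[I_2K(\theta(S))]+E[I_3K(q)]+(u_2-q).
$$
Hence $M\le J(u_1,u_2)+\epsilon$.

*Step 4: $\Gamma\ge\inf J$.* Apply Lemma A.1 to $(U,A',S,R)$. It suffices to show that $\Lambda_0(\phi_1,\phi_2)\ge\inf J$ for every $(\phi_1,\phi_2)\in\Phi^\uparrow$. Define the nonincreasing functions
$$
\psi_1(y)=\phi_1(p,p)-\phi_1(y,p)\ \text{ on }[0,p],\qquad
\psi_2(y)=\phi_1(1,1)-\phi_1(y,1)\ \text{ on }[q,1],\qquad
g(y)=1-\phi_2(y,S).
$$
Put $a_1=\sup_{[0,p]}(g-\psi_1)$ and $a_2=\sup_{[q,1]}(g-\psi_2)$. These are functions of $S$, and
$$
0\le a_2\le g(q)\le g(p)\le a_1\le1 .
$$
In the middle term of $\Lambda_0$, drop the positive part. Restrict $y$ to $[0,p]$ when $A'=p$, to $\{A'\}$ when $p<A'\le q$, and to $[q,1]$ when $A'>q$. The constants $\phi_1(p,p)$ and $\phi_1(1,1)$ cancel against the first term, leaving
$$
\Lambda_0\ge\int_0^p\psi_1+\int_q^1\psi_2+E\Big[K(p)a_1+\int_{(p,q]}g\,dK+(1-K(q))a_2\Big]+E[1-g(R)]. \tag{A.2}
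$$

Let $\omega$ be uniform on $(0,1)$ and independent of everything else. With $|\cdot|$ denoting Lebesgue measure, set
$$
u_1(\omega)=|\{y\in[0,p]:\psi_1(y)>\omega\}|,\qquad
u_2(\omega)=q+|\{y\in[q,1]:\psi_2(y)>1-\omega\}| .
$$
The mean of $u_1+(u_2-q)$ is the sum of the first two terms of (A.2).

Given $S$, split $(0,1)$ into four consecutive intervals. Define a threshold $\Theta$ and a charge on each, as follows.

| Length | $\Theta$ | Charge |
|---|---|---|
| $1-a_1$ | $u_1(\omega)$ | $0$ |
| $a_1-g(q)$ | a point of $[p,q]$ | $K(\Theta)$ |
| $a_2$ | $1$ | $1$ |
| $g(q)-a_2$ | $u_2(\omega)$ | $K(q)$ |

On the second interval, choose $\Theta$ so that the part where $\Theta\ge y$ has length $g(y)-g(q)$ for each $y\in(p,q]$. On every interval, the charge plus $L(\Theta)$ is at least the minimum that appears in $J(u_1(\omega),u_2(\omega))$.

The mean charge given $S$ is
$$
K(p)\big(a_1-g(q)\big)+\int_{(p,q]}\big(g-g(q)\big)\,dK+a_2+K(q)\big(g(q)-a_2\big),
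$$
which equals the first bracket in (A.2). Moreover, $P(\Theta\ge y\mid S)$ is at least

- $a_1+\min\{1-a_1,\psi_1(y)\}$ for $y\in[0,p]$;
- $g(y)$ for $y\in(p,q]$;
- $a_2+\min\{g(q)-a_2,\psi_2(y)\}$ for $y\in(q,1]$.

Each of these is at least $g(y)$. Thus $EL(\Theta)=P(\Theta<R)\le E[1-g(R)]$. Altogether,
$$
\inf J\le\int_0^1J(u_1(\omega),u_2(\omega))\,d\omega\le\Lambda_0 .
$$
Since $\Gamma\le M$, Steps 3 and 4 prove part (ii). ∎

### Proof of Proposition 2

Let $W=Y_{0,t-1}$ and $Y_{0,t-2}$ be independent and uniform on $\{1,\dots,m\}$. For $k=1,\dots,m$, let $F_t$ put mass $1/m^2$ on $2k-1$ and mass $1/m-1/m^2$ on $2k$. Given $W=b$, let $Y_{1,t}$ be uniform on the $m$ points
$$
\{2k-1:k\in e_b\}\cup\{2k:k\notin e_b\}.
$$

Since $F_t(2k)=k/m$, Copula Stability says exactly that $P(Y_{0,t}\in\{2k-1,2k\},W=b)=1/m^2$ for all $k$ and $b$. The admissible laws of $(Y_{0,t},W)$ are therefore indexed by
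$$
x_{kb}=m^2P(Y_{0,t}=2k-1,W=b),\qquad x\ge0,\quad\sum_bx_{kb}=1 .
$$
Only the thresholds $y=0,\dots,2m$ matter. The quantity $P(Y_{0,t}\le y\mid W=b)+P(Y_{1,t}>y\mid W=b)$ equals $1$ for even $y$. For $y=2k-1$ it equals
$$
1-\frac1m+\frac{x_{kb}+1\{k\notin e_b\}}m. \tag{A.3}
$$

For two given marginals with finite support, $\max P(X\le Y)=\min_y[P(X\le y)+P(Y>y)]$ (Makarov, 1982; Rüschendorf, 1982). Applying this conditionally on $W$ gives
$$
\Gamma(0)=1-\frac1m+\frac1{m^2}\max_x\sum_b\min_{k\in e_b}x_{kb}.
$$
The maximum is $\nu^*$. Indeed, $z_b=\min_{k\in e_b}x_{kb}$ is feasible in the definition of $\nu^*$. Conversely, for any feasible $z$, the array $z_b1\{k\in e_b\}$ can be increased to a feasible $x$.

For $M(0)$, assign a threshold to each $b$. Let $I$ be the set of $k$ for which $2k-1$ is used. Let $j$ be the number of $b$ whose threshold is not of the form $2k-1$ with $k\in e_b$. By (A.3), the supremum over $x$ is $1-1/m+(|I|+j)/m^2$. Adding to $I$ one element from each of those $j$ sets gives a set that meets every $e_b$, so $|I|+j\ge\tau_0$. Choosing the thresholds from a smallest such set gives equality. ∎

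### Proof of Theorem 4

Under One-Sided Stability, each probability $P(\xi_{k-1}\le w,\xi_k>w')$ is at most its value under $\pi_k$, and the last link equals $\pi_n$. The union bound therefore gives both inequalities. It remains to attain them.

*Step 1: ranks.* Let $D_k$ be the distribution function of $\xi_k$. For a vector with links $\pi_1,\dots,\pi_n$, put
$$
U_k=D_k(\xi_k-)+\epsilon_k\big[D_k(\xi_k)-D_k(\xi_k-)\big],
$$
where the $\epsilon_k$ are uniform and independent of each other and of $\xi$. Each $U_k$ is uniform, and $\xi_k=D_k^{-1}(U_k)$ almost surely. Let $m_k(u,v)=P(U_{k-1}\le u,U_k>v)$.

The function $m_k$ is continuous. It is affine in each argument on each jump interval of the corresponding marginal. In minimizing $\sum_km_k(u_{k-1},u_k)$ over the interior coordinates, each $u_k$ can therefore be moved in turn to the closure of the range of $D_k$. In the notation of (5.1), this shows
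$$
\kappa^\circ\big((-\infty,y_0],(y_1,\infty)\big)=(m_1\odot\cdots\odot m_n)\big(D_0(y_0),D_n(y_1)\big). \tag{A.4}
$$

*Step 2: a finite population.* This step is the sorting description of the Demazure product (Tiskin, 2015; Pflueger, 2022). For rankings $\sigma,\sigma'$ of $N$ individuals and $0\le i,j\le N$, let
$$
d_{\sigma,\sigma'}(i,j)=\#\{l:\sigma(l)\le i,\ \sigma'(l)>j\}.
$$
Define $\odot$ on such arrays as in (5.1). It is associative and monotone, and the union bound gives $d_{\sigma,\sigma''}\le d_{\sigma,\sigma'}\odot d_{\sigma',\sigma''}$.

**Claim.** *Given rankings $\sigma',\sigma''$ and the array $d$ of any pair of rankings, there is a ranking $\sigma$ with $d_{\sigma,\sigma'}\le d$ and $d_{\sigma,\sigma''}=d\odot d_{\sigma',\sigma''}$.*

Two equal rankings have the array $s_0(i,j)=(i-j)_+$, which is the identity for $\odot$. Two rankings that differ by exchanging positions $a$ and $a+1$ have the array $s_a=s_0+1\{i=j=a\}$.

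Let $d'=d_{\sigma',\sigma''}$. Its increments in $i$ are $0$ or $1$. So $s_a\odot d'$ agrees with $d'$ for $i\ne a$, while
$$
(s_a\odot d')(a,j)=\min\{d'(a-1,j)+1,\ d'(a+1,j)\}.
$$
This is the array obtained from the following *move* on $\sigma'$: of the two individuals in positions $a$ and $a+1$, place first the one with the larger $\sigma''$-rank.

Any ranking can be sorted into a reference ranking by adjacent exchanges that each remove an inversion. Read backward, these exchanges are moves relative to that reference. Hence $d=s_{a_1}\odot\cdots\odot s_{a_\ell}$ for some $a_1,\dots,a_\ell$.

Apply the moves $a_\ell,\dots,a_1$ to $\sigma'$, with reference $\sigma''$, and call the result $\sigma$. Then $d_{\sigma,\sigma''}=d\odot d'$. The rankings just after and just before move $a$ have array $s_a$ or $s_0\le s_a$. The union bound therefore gives $d_{\sigma,\sigma'}\le d$. This proves the claim.

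*Step 3: the limit.* Choose arrays $d_k^N$ with $d^N_k(i,j)/N-m_k(i/N,j/N)\to0$ uniformly. By the Glivenko–Cantelli theorem, the ranks of an independent sample from $(U_{k-1},U_k)$ have this property almost surely.

Start with rankings $\sigma_{n-1},\sigma_n$ whose array is $d_n^N$, and apply the claim backward. This gives rankings $\sigma_0,\dots,\sigma_n$ with
$$
d_{\sigma_{k-1},\sigma_k}\le d_k^N\ \text{ for all }k,\qquad d_{\sigma_0,\sigma_n}=d_1^N\odot\cdots\odot d_n^N .
$$
Let $(U_0^*,\dots,U_n^*)$ be a subsequential weak limit of the normalized ranks of a randomly chosen individual. Its marginals are uniform, so rectangles are continuity sets. Since the $m_k$ are Lipschitz,
$$
P(U^*_{k-1}\le u,U^*_k>v)\le m_k(u,v),\qquad P(U^*_0\le u,U^*_n>v)=(m_1\odot\cdots\odot m_n)(u,v),
$$
with equality in the first relation for $k=n$.

Put $\xi_k^*=D_k^{-1}(U_k^*)$. Each adjacent pair has the marginals of $\pi_k$ and a distribution function at least that of $\pi_k$. The last pair has law $\pi_n$. The comonotone links already have the largest possible distribution functions, so they too are unchanged. By the one-sided version of Lemma 1, $\xi^*$ yields an admissible law. By (A.4), it attains the lower bound at every $(y_1,y_0)$.

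For the upper bound, repeat the construction with $\xi_n$ replaced by $-\xi_n$. This gives one admissible law with
$$
P(\xi_0\le y_0,\xi_n<y)=\kappa^\circ\big((-\infty,y_0],(-\infty,y)\big)\quad\text{for all }y_0,y .
$$
Let $y\downarrow y_1$. Each side differs from its counterpart for $(-\infty,y_1]$ by at most $P(y_1<\xi_n<y)$, which tends to zero. ∎

### Proof of Proposition 3

Use the ranks $U_k$ from Step 1 of the preceding proof. The coordinates of a comonotone pair are stochastically increasing in each other, and independent tie-breaking preserves this property. Hence $U_k$ is stochastically increasing in $U_{k-1}$ for all $k$, and the reverse holds for $k<n$.

For Borel $f:[0,1]\to[0,1]$, let $I_f(u)=\int_0^uf$. Let $\hat I_f$ be its least concave majorant, and let $f^\downarrow$ be a nonincreasing version of the derivative of $\hat I_f$. This is the decreasing isotonic regression of $f$, and it takes values in $[0,1]$.

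Call the components of the open set $\{\hat I_f>I_f\}$ *blocks*. The function $f^\downarrow$ is constant on each block, and it equals $f$ almost everywhere outside the blocks. For a bounded monotone function $\chi$ on a block, integration by parts gives
$$
\int_{\text{block}}(f-f^\downarrow)\chi=\int_{\text{block}}(\hat I_f-I_f)\,d\chi . \tag{A.5}
$$

I claim that, if $U$ and $V$ are uniform and stochastically increasing in each other, then
$$
E\big[f^\downarrow(U)-g^\downarrow(V)\big]_+\le E\big[f(U)-g(V)\big]_+ . \tag{A.6}
$$
Let $\Omega=\{f^\downarrow(U)>g^\downarrow(V)\}$. On a block of $f$, $P(\Omega\mid U=u)$ is the conditional probability that $V$ lies in a fixed upper half-line. It is therefore nondecreasing in $u$, and (A.5) gives $E[f^\downarrow(U)1_\Omega]\le E[f(U)1_\Omega]$. On a block of $g$, $P(\Omega\mid V=v)$ is nonincreasing in $v$ for the symmetric reason, so $E[g^\downarrow(V)1_\Omega]\ge E[g(V)1_\Omega]$. Subtracting proves (A.6). If $g$ is already nonincreasing, it has no blocks, and only monotonicity of $V$ in $U$ is used.

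Now take any sets $T_k$ in (3.2) with $T_0=(-\infty,y_0]$ and $T_n=(-\infty,y_1]$. Put $f_k=1_{T_k}\circ D_k^{-1}$. The functions $f_0$ and $f_n$ are nonincreasing, so they equal their isotonic regressions almost everywhere. Thus (A.6) applies to every link, and
$$
\sum_k\pi_k(T_{k-1}\times T_k^c)\ \ge\ \sum_kE\big[f_{k-1}^\downarrow(U_{k-1})-f_k^\downarrow(U_k)\big]_+
=\int_0^1\sum_kP\big(f_{k-1}^\downarrow(U_{k-1})>\omega\ge f_k^\downarrow(U_k)\big)\,d\omega .
$$
Each set $\{f_k^\downarrow>\omega\}$ is an initial interval of $[0,1]$. By (A.4), the integrand is at least $\kappa^\circ((-\infty,y_0],(y_1,\infty))$. So $\kappa\ge\kappa^\circ$ at this pair of sets. The reverse inequality holds by definition. ∎
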